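\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheoremstyle{slantedbody}{\medskipamount}{\medskipamount}
  {\slshape}{0pt}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{uprightbody}{\medskipamount}{\medskipamount}
  {\upshape}{0pt}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}

\theoremstyle{slantedbody}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{uprightbody}
\newtheorem{stp}[lem]{Setup}
\newtheorem{ntn}[lem]{Notation}
\newtheorem{fct}[lem]{Functor categories}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Inj}{\mathsf{Inj}}
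\newcommand{\add}{\mathsf{add}}
\newcommand{\Prod}{\mathsf{Prod}}
\newcommand{\Rmod}{R\textnormal{-}\mathsf{mod}}
\newcommand{\ModR}{\mathsf{Mod}\textnormal{-}R}
\newcommand{\Rop}{R^\mathrm{op}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lora}{\longrightarrow}

\title{Recovering modules with cosupport from injective functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For an additive category $\B$ of finitely presented modules, Holm
  proved that the tensor product gives an equivalence from the modules
  with cosupport in $\B$ to the injective objects of $(\B,\Ab)$. We
  give a short proof which runs in the opposite direction. To an
  injective functor $E$ we attach the module of natural transformations
  from the forgetful functor to $E$, and one finite presentation shows
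  that tensoring with this module gives back $E$. The argument needs
  only Yoneda's Lemma, right exactness of the tensor product, and the
  fact that $\QZ$ is an injective cogenerator.
\end{abstract}

\maketitle

\section*{Introduction}

A finitely presented left $R$-module $B$ is also a left module over
$\Lambda=\End_R(B)$, and the two actions commute. If $E$ is an
injective left $\Lambda$-module, then the evaluation isomorphism of
homological algebra, cf.~Cartan-Eilenberg \cite[VI.\S5]{CE56}, reads
\begin{displaymath}
  \Hom_\Lambda(B,E)\otimes_RB \,\cong\,
  \Hom_\Lambda(\Hom_R(B,B),E) \,\cong\, E.
\end{displaymath}
So $E$ can be reconstructed from the right $R$-module
$\Hom_\Lambda(B,E)$. Something similar happens for an injective functor
$E$ on the category $\Rmod$ of all finitely presented left modules: it
is isomorphic to $E(R)\otimes_R-$. This underlies the correspondence
between injective functors and pure injective modules due to
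Gruson-Jensen \cite{GJ81}; see also Jensen-Lenzing
\cite[thm.~B.16]{JL89} and Prest \cite[thm.~12.1.6]{Pr09}.

Holm \cite{Ho10} found a theorem which covers both situations and is
dual to Lenzing's description \cite[prop.~2.4]{Le83} of flat functors.
For an additive full subcategory $\B$ of $\Rmod$, it concerns the
category of modules with \textsl{cosupport} in $\B$,
\begin{displaymath}
  (\ModR)^\B=\Prod\{\Hom_\ZZ(B,\QZ) \,|\, B\in\B\}.
\end{displaymath}
We reprove it here in full generality. The first assertion below is
\cite[thm.~A]{Ho10}, and the second one is the key to our proof.

\begin{thmA}
  The functor $N\mapsto(N\otimes_R-)|_\B$ maps $(\ModR)^\B$ into
  $\Inj(\B,\Ab)$ and is an equivalence between these two categories. A
  quasi-inverse is given by
  \begin{displaymath}
    \Inj(\B,\Ab)\lora(\ModR)^\B \quad,\quad E\longmapsto\Nat(U,E),
  \end{displaymath}
  where $U\colon\B\to\Ab$ is the forgetful functor.
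\end{thmA}

The only earlier proof for general $\B$ known to us is
Holm's,\footnote{\ Our numbering of the results in \cite{Ho10}, and our
  description of its proof, follow the arXiv version.} and it starts
from the modules. It first shows that the tensor functor preserves
products, computes its values on the modules $\Hom_\ZZ(B,\QZ)$, and
determines the morphisms into these values by means of tensor products
of functors \cite[prop.~(2.4)]{Ho10}. It then obtains essential
surjectivity from an embedding lemma, a splitting lemma for relative
monomorphisms, and Eilenberg's swindle
\cite[lems.~(2.6)--(2.8)]{Ho10}. The swindle can be traded for the
splitting of an idempotent, but that leaves the preliminary
computations in place.

Starting from the functors avoids those computations. The functor
$\Nat(U,-)$ preserves products because it is a Hom-functor, and its
values on the standard injective cogenerators are given by Yoneda's
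Lemma. The whole theorem then rests on one statement about tensor
products, Lemma \eqref{lem:key}, which is the only place where a
presentation of a module is used. What we share with \cite{Ho10} is the
use of these cogenerators, see Lemma \eqref{lem:cogen}.

The ideas involved have classical sources. Lemma \eqref{lem:key} is the
evaluation isomorphism above with $U$ in the role of the bimodule. Its
proof is the one used for $\B=\Rmod$, which is in turn a form of the
Eilenberg-Watts argument \cite{Ei60}, \cite{Wa60}. Holm notes that the
Jensen-Lenzing proof does not carry over when $R\notin\B$; our point is
that this step of the classical argument survives if $E(R)$ is replaced
by $\Nat(U,E)$. Extracting an equivalence from an adjoint pair of
functors is a standard method as well, see Lambek-Rattray \cite{LR75}
and, for modules, Wisbauer \cite{Wi00}. None of these references is
needed in the proof.

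Section \ref{sec:prelim} fixes the notation, and Section
\ref{sec:proof} contains the proof of Theorem A.

\section{Preliminaries} \label{sec:prelim}

\begin{stp}
  We fix a unital ring $R$ and an additive full subcategory $\B$ of
  $\Rmod$. In particular, $\B$ is skeletally small. We do not assume
  that $R$ belongs to $\B$.
\end{stp}

\begin{ntn}
  The categories of right $R$-modules and of abelian groups are denoted
  by $\ModR$ and $\Ab$. For a class $\C$ of objects, $\Prod\,\C$ is the
  full subcategory of objects isomorphic to direct summands of
  set-indexed products of objects from $\C$.

  We put $A^+=\Hom_\ZZ(A,\QZ)$. The functor $(-)^+$ is exact, and each
  non-zero $a\in A$ satisfies $\chi(a)\neq0$ for some $\chi\in A^+$.
  For $B\in\B$, the group $B^+$ is a right $R$-module by
  $(\chi r)(b)=\chi(rb)$. Thus $(\ModR)^\B=\Prod\{B^+\,|\,B\in\B\}$.
\end{ntn}

\begin{fct}
  The additive covariant functors $\B\to\Ab$ form an abelian category
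  $(\B,\Ab)$, in which kernels, cokernels, and products are computed
  objectwise. Its morphism groups are written $\Nat(F,F')$. The full
  subcategory $\Inj(\B,\Ab)$ of injective objects is closed under
  products and direct summands. Yoneda's Lemma gives an isomorphism
  $\Nat(\B(B,-),F)\cong FB$, namely $\theta\mapsto\theta_B(1_B)$.
\end{fct}

\section{An inverse to the tensor functor} \label{sec:proof}

We first define the functor in the reverse direction, and then show that
it is an equivalence from $\Inj(\B,\Ab)$ to $(\ModR)^\B$.

\begin{dfn}
  \label{dfn:H}
  Let $U\in(\B,\Ab)$ send each module to its underlying group. As the
  morphisms in $\B$ are $R$-linear, multiplication by $r\in R$ is an
  endomorphism of $U$. Composition with these endomorphisms makes
  $\Nat(U,F)$ a right $R$-module:
  \begin{displaymath}
    (\alpha r)_X(x)=\alpha_X(rx)
    \quad\text{for } \alpha\in\Nat(U,F) \text{ and } x\in X\in\B.
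  \end{displaymath}
  We therefore have two additive functors,
  \begin{align*}
    T&\colon\ModR\lora(\B,\Ab), & TN&=(N\otimes_R-)|_\B,\\
    H&\colon(\B,\Ab)\lora\ModR, & HF&=\Nat(U,F),
  \end{align*}
  and $H$ preserves products. Evaluation is $R$-balanced by the
  definition of $\alpha r$, so it gives homomorphisms
  \begin{displaymath}
    HF\otimes_RX\lora FX \quad,\quad
    \alpha\otimes x\longmapsto\alpha_X(x).
  \end{displaymath}
  They are natural in $X$ and $F$, and thus define a natural morphism
  $\varepsilon_F\colon THF\to F$.
\end{dfn}

\begin{exa}
  If $R\in\B$, then $U\cong\B(R,-)$ and $HF\cong FR$. If $\B=\add\,B$
  consists of the summands of finite powers of one module $B$, and
  $\Lambda=\End_R(B)$, then $HF\cong\Hom_\Lambda(B,FB)$. These are the
  two constructions that opened the Introduction.
\end{exa}

\begin{lem}
  \label{lem:key}
  For every $E$ in $\Inj(\B,\Ab)$, the morphism
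  $\varepsilon_E\colon THE\to E$ is invertible.
\end{lem}

\begin{proof}
  Present $B\in\B$ by generators $b_1,\dots,b_n$ and relations
  $\sum_jr_{ij}b_j=0$, where $1\leqslant i\leqslant m$. A homomorphism
  $B\to X$ is the same as a solution in $X^n$ of these equations. Hence
  there is an exact sequence in $(\B,\Ab)$,
  \begin{displaymath}
    0\lora\B(B,-)\stackrel{\iota}{\lora}U^n
    \stackrel{\rho}{\lora}U^m,
  \end{displaymath}
  with $\iota(f)=(f(b_j))_j$ and $\rho((x_j)_j)=(\sum_jr_{ij}x_j)_i$.
  The functor $\Nat(-,E)$ is exact, so by Yoneda's Lemma we obtain an
  exact sequence
  \begin{displaymath}
    (HE)^m\stackrel{\rho^*}{\lora}(HE)^n
    \stackrel{\iota^*}{\lora}EB\lora0,
  \end{displaymath}
  with $\rho^*((\beta_i)_i)=(\sum_i\beta_ir_{ij})_j$ and
  $\iota^*((\alpha_j)_j)=\sum_j(\alpha_j)_B(b_j)$.

  The same map $\rho^*$ arises when $HE\otimes_R-$ is applied to the
  presentation $R^m\to R^n\to B\to0$. Consequently
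  $(\alpha_j)_j\mapsto\sum_j\alpha_j\otimes b_j$ identifies
  $\Coker\rho^*$ with $HE\otimes_RB$. Under this identification, the
  isomorphism $\Coker\rho^*\to EB$ induced by $\iota^*$ is the component
  of $\varepsilon_E$ at $B$.
\end{proof}

The description of the injective functors in the next lemma is standard.
We include the proof for completeness.

\begin{lem}
  \label{lem:cogen}
  The functors $C_B=\B(-,B)^+$ in $(\B,\Ab)$, where $B\in\B$, satisfy:
  \begin{enumerate}
  \item[\upshape(a)] $HC_B\cong B^+$ as right $R$-modules;
  \item[\upshape(b)] $\Inj(\B,\Ab)=\Prod\{C_B\,|\,B\in\B\}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By interchanging the two variables, a morphism
  $\theta\colon F\to\B(-,B)^+$ is the same as a morphism
  $\B(-,B)\to F^+$ of contravariant functors. So Yoneda's Lemma gives an
  isomorphism, natural in $F$,
  \begin{equation}
    \tag{$*$}
    \Nat(F,C_B)\cong(FB)^+,
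  \end{equation}
  which takes $\theta$ to the character $y\mapsto\theta_B(y)(1_B)$.

  ``(a)'': Put $F=U$ in $(*)$. The isomorphism is $R$-linear by
  naturality, since $R$ acts on both sides through endomorphisms of $U$.

  ``(b)'': The right-hand side of $(*)$ is exact in $F$, so $C_B$ is
  injective. This proves ``$\supseteq$''. For each non-zero $y\in FB$,
  some character is non-zero on $y$, and then $(*)$ provides
  $\theta\colon F\to C_B$ with $\theta_B(y)\neq0$. Thus the morphisms
  $F\to C_B$, with $B$ in a skeleton of $\B$, together embed $F$ in a
  product of functors $C_B$. If $F$ is injective, this embedding splits.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
  \emph{The functor $H$ is fully faithful on $\Inj(\B,\Ab)$.} Let $E$
  and $E'$ be injective, and let $h\colon HE\to HE'$ be $R$-linear. A
  morphism $\varphi\colon E\to E'$ satisfies $H\varphi=h$ if and only if
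  \begin{displaymath}
    \varphi_X(\alpha_X(x))=h(\alpha)_X(x)
    \quad\text{for all } \alpha\in HE \text{ and } x\in X\in\B,
  \end{displaymath}
  that is, if and only if
  $\varphi\circ\varepsilon_E=\varepsilon_{E'}\circ Th$. By Lemma
  \eqref{lem:key}, this equation has exactly one solution $\varphi$.

  \emph{Its essential image is $(\ModR)^\B$.} As $H$ preserves products
  and direct summands, it maps $\Inj(\B,\Ab)$ into $(\ModR)^\B$ by Lemma
  \eqref{lem:cogen}. Conversely, a module $I$ in $(\ModR)^\B$ is
  isomorphic to the image of an idempotent endomorphism $e$ of some
  $HC\cong\prod_kB_k^+$, where $C=\prod_kC_{B_k}$ is injective. By full
  faithfulness, $e=H\varphi$ for an idempotent endomorphism $\varphi$ of
  $C$. The summand $\Img\varphi$ of $C$ is injective, and
  $H(\Img\varphi)\cong\Img e\cong I$.

  Hence $H\colon\Inj(\B,\Ab)\to(\ModR)^\B$ is an equivalence. By Lemma
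  \eqref{lem:key}, the composite $TH$ is naturally isomorphic to the
  identity on $\Inj(\B,\Ab)$. It follows that $T$ maps $(\ModR)^\B$ into
  $\Inj(\B,\Ab)$, and that this restriction of $T$ is a quasi-inverse of
  $H$.
\end{proof}

\begin{rmk}
  Besides Theorem A, the construction of envelopes in \cite{Ho10} uses
  that $T$ induces a bijection $\Hom_{\Rop}(N,I)\to\Nat(TN,TI)$ for
  every right module $N$ and every $I$ in $(\ModR)^\B$. This now follows
  at once. For any functor $F$, the map
  \begin{displaymath}
    \Hom_{\Rop}(N,HF)\lora\Nat(TN,F) \quad,\quad
    h\longmapsto\varepsilon_F\circ Th
  \end{displaymath}
  is bijective: its inverse sends $\theta$ to the homomorphism $h$ with
  $h(n)_X(x)=\theta_X(n\otimes x)$. In other words, $H$ is right adjoint
  to $T$ with counit $\varepsilon$. It remains to choose $F$ injective
  with $HF\cong I$ and to apply Lemma \eqref{lem:key}.
\end{rmk}

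\end{document}
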